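\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainTheorem}{Theorem \ref{thmM}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
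\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title{Characteristic Classes of Cameral Covers via Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We give a short proof of Dewey's formula for the cohomology ring of the stack of cameral covers. It applies to every complex reflection group $W$ and every coefficient ring in which $\#W$ is invertible. The geometric input is a first-order criterion for an equivariant map to embed a cameral cover in the reflection representation. The ring structure follows from transversality alone.
\end{abstract}

\section{Introduction}

Fix a finite group $W$ generated by complex reflections of a finite-dimensional complex vector space $\ft$, and write $q: \ft \to \ft/W$ for the quotient map.

\begin{definition}
A \emph{cameral cover} of a scheme $S$ is a morphism $C \to S$, with $W$ acting on $C$ over $S$, that becomes equivariantly isomorphic to a base change of $q$ on some \'{e}tale cover of $S$. It is \emph{pointed} if it comes with a section $\sigma: S \to C$.
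\end{definition}

Cameral covers are due to Donagi \cite{donagi}, and Donagi and Gaitsgory \cite{DG} used them to classify Higgs bundles. They form a stack $\calM$, whose cohomology classes are the characteristic classes of cameral covers. Pointed cameral covers form a stack $\calC$, and the forgetful map $\pi: \calC \to \calM$ is the universal cameral cover.

Dewey \cite{dewey} computed the cohomology of $\calM$ from the arrangement $\calA$ of reflecting hyperplanes. His answer involves a graded commutative monoid $L^\mu(\calA)$. It has a generator $(X, \mu)$ of degree $2\mu$ for each irreducible flat $X \neq \ft$ of $\calA$ (see section 2) and each integer $\mu \geq \codim X$. Its relations are
\begin{equation}\label{relation}
\prod_j (Y_j, \mu_j) = \Big( X, \sum_j \mu_j \Big) \qquad \text{if } X = \bigcap_j Y_j \text{ is irreducible.}
\end{equation}
The group $W$ acts on $L^\mu(\calA)$ by permuting flats. Our purpose is to give a simpler proof of his main result, \cite[Theorem 5.12]{dewey}.

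\begin{mainTheorem}
For any ring $\kappa$ in which $\#W$ is invertible, there is an isomorphism of graded rings $H^*(\calM, \kappa) \cong \kappa[L^\mu(\calA)]^W$.
\end{mainTheorem}

The only earlier proof that we know is Dewey's. Like him, we stratify $\calC$ by flats, apply Gysin sequences, and take $W$-invariants. The two steps that carry the weight of his argument are replaced.

The first is the cohomology of a stratum. In \cite{dewey} this requires an induction operation on cameral covers, a classification of the covers of a point, the structure of their automorphism groups, and the action of those groups on normal bundles. We need none of these. The value and first derivative of an equivariant map $C \to \ft$ define a surjection of vector bundles on the stratum. This surjection shows at once that a certain torus bundle over the stratum has the cohomology of a point.

The second is the ring structure. In \cite{dewey} the relations are verified by first proving that a class is determined by its restrictions to the strata. We observe that all the relations are formal consequences of the fact that the class of a transverse intersection is a product. The resulting ring map sends a spanning set to a basis, so no separate proof of injectivity is needed.

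The text is organized as follows. Section 2 proves two lemmas about $L^\mu(\calA)$. Section 3 decides which equivariant maps embed a fiber of $q$ in $\ft$. Section 4 applies this criterion in families, and section 5 deduces the theorem. No result of \cite{dewey} is assumed. Apart from standard properties of cohomology, recalled in section 5, we use two classical theorems:
\begin{itemize}
\item (Chevalley \cite{chevalley}; see also \cite[Chapter 3]{LT}) The map $q$ is finite and locally free of degree $\#W$.
\item (Steinberg \cite[Theorem 1.5]{steinberg}) The stabilizer $W_x$ of any $x \in \ft$ is generated by the reflections that it contains.
\end{itemize}

\textbf{Conventions:} We work over $\C$. The total space of a locally free sheaf $\calF$ is written $|\calF|$. An \emph{affine bundle} is a torsor under a vector bundle. The cohomology of an Artin stack is that of the simplicial analytic space given by the nerve of any smooth atlas \cite{behrend, deligne}.

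\textbf{Acknowledgments:} The stratification, the generators and the passage from $\calC$ to $\calM$ are Dewey's. Computing cohomology one stratum at a time goes back at least to Atiyah and Bott \cite{AB}. The bundle of equivariant maps $C \to \ft$ appears in \cite[2.7]{DG}, and Proposition \ref{atlas} and the idea of its proof come from \cite[Proposition 4.1]{dewey}. The divisibility (\ref{divide}) is familiar from the theory of logarithmic vector fields \cite[Chapter 6]{OT}.

\section{Flats and roots}

In this section we find a spanning set for the monoid ring of $L^\mu(\calA)$ (Lemma \ref{normalForm}) and a way to define homomorphisms out of it (Lemma \ref{exchange}).

Choose a $W$-invariant Hermitian inner product on $\ft$, linear in the first variable. For each $a \in \calA$ choose a nonzero vector $r_a \perp a$, its \emph{root}, and put $\alpha_a = \langle \cdot, r_a \rangle$. If $s \in W$ is a reflection with fixed locus $a$, then $s - 1$ has image $\C r_a$.

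A \emph{flat} is an intersection of members of $\calA$; the empty intersection is $\ft$. For a flat $X$, let $\calA_X$ be the set of $a \in \calA$ containing $X$, and let $X^\circ = X - \bigcup_{a \notin \calA_X} a$. The sets $X^\circ$ are nonempty and partition $\ft$.

\begin{definition}
A \emph{basis} of $\calA_X$ is a subset whose roots form a basis of $X^\perp$. A \emph{splitting} of $\calA_X$ is a partition into nonempty blocks such that $X^\perp$ is the direct sum of the subspaces spanned by the roots of the blocks. A flat $X \neq \ft$ is \emph{irreducible} if $\calA_X$ has no splitting with more than one block.
\end{definition}

Take a splitting of $\calA_X$ with as many blocks as possible, and let $X_i$ be the intersection of the $i$th block. Then that block is $\calA_{X_i}$, each $X_i$ is irreducible, and
\begin{equation}\label{components}
\calA_X = \calA_{X_1} \sqcup \dots \sqcup \calA_{X_k}, \qquad X^\perp = X_1^\perp \oplus \dots \oplus X_k^\perp .
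\end{equation}
If $Y \supseteq X$ is irreducible then $\calA_Y$ lies in a single block, since otherwise the blocks would split it. In particular the $X_i$ are determined by $X$, up to order. We call them the \emph{components} of $X$. The flat $\ft$ has none.

\begin{lemma}\label{normalForm}
Every element of $L^\mu(\calA)$ has the form
\[ e_{X,m} = \prod_{i=1}^k (X_i, \codim X_i + m_i) \]
for some flat $X$, with components $X_1, \dots, X_k$, and some $m \in \Z_{\geq 0}^k$.
\end{lemma}
\begin{proof}
Given $\prod_j (Y_j, \mu_j)$, let $X = \bigcap_j Y_j$, and group the factors according to the block of (\ref{components}) that contains $\calA_{Y_j}$. The spaces $Y_j^\perp$ span $X^\perp$, so those in the $i$th group span $X_i^\perp$. Thus the flats in the $i$th group intersect in $X_i$. Apply (\ref{relation}) to each group.
\end{proof}

\begin{lemma}\label{exchange}
Let $(\xi_a)_{a \in \calA}$ be elements of a commutative monoid $R$. Suppose that for each flat $X$ the product $\xi_X = \prod_{b \in B} \xi_b$ is the same for all bases $B$ of $\calA_X$. Then there is a homomorphism $\phi: L^\mu(\calA) \to R$ such that
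\[ \phi(X, \mu) = \xi_X \, \xi_a^{\mu - \codim X} \qquad \text{for every } a \in \calA_X. \]
\end{lemma}
\begin{proof}
Let $X$ be irreducible. Call $a, b \in \calA_X$ equivalent if $\xi_X \xi_a = \xi_X \xi_b$. Fix a basis $B$ of $\calA_X$, and expand a root $r_a$, $a \in \calA_X$, in the roots of $B$. If $r_b$ has a nonzero coefficient, then exchanging $b$ for $a$ gives a basis $B'$, and
\[ \xi_X \xi_a = \xi_a \prod_{c \in B} \xi_c = \xi_b \prod_{c \in B'} \xi_c = \xi_X \xi_b. \]
So the roots of any equivalence class $K$ lie in the span of the roots of $K \cap B$. The classes therefore form a splitting, and there is only one class. Hence the formula for $\phi(X, \mu)$ does not depend on $a$.

Now suppose that $X = \bigcap_j Y_j$ as in (\ref{relation}). Then $\prod_j \phi(Y_j, \mu_j)$ is a product of $\sum_j \mu_j$ factors $\xi_b$ with $b \in \calA_X$, and the corresponding roots span $X^\perp$. So some of the factors are indexed by a basis and multiply to $\xi_X$. By the first paragraph each remaining factor may be replaced by $\xi_a$. The result is $\phi(X, \sum_j \mu_j)$.
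\end{proof}

\section{Embeddings of cameral covers of a point}

For $x \in \ft$ let $C_x \subset \ft$ be the scheme-theoretic fiber of $q$ through $x$. Its points form the orbit $Wx$. In this section we determine which equivariant polynomial maps $\ft \to \ft$ restrict to closed immersions on $C_x$ (Proposition \ref{criterion}). Note that, by Steinberg's theorem, all points of $X^\circ$ have the same stabilizer, and its fixed space is $X$.

\begin{lemma}\label{interpolation}
Let $V$ be a finite-dimensional representation of $W$ and let $x \in \ft$. Given $v \in V^{W_x}$ and a $W_x$-equivariant linear map $\ell: \ft \to V$, there is a $W$-equivariant polynomial map $\ft \to V$ with value $v$ and derivative $\ell$ at $x$.
\end{lemma}
\begin{proof}
The vector $wv$ and the map $w \ell w^{-1}$ depend only on the point $wx$. By the Chinese remainder theorem, some polynomial map $h$ has this value and this derivative at $wx$ for every $w$. Take $\frac{1}{\#W} \sum_w w^{-1} \circ h \circ w$.
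\end{proof}

\begin{notation}
Let $\Theta$ be the space of $W$-equivariant polynomial maps $\ft \to \ft$. Any $\theta \in \Theta$ maps each $a \in \calA$ into itself, because $a$ is the fixed locus of an element of $W$. So there is a polynomial $u_a(\theta)$ with
\begin{equation}\label{divide}
\alpha_a \circ \theta = u_a(\theta) \, \alpha_a .
\end{equation}
Whenever a flat $X$ is under discussion, $X_1, \dots, X_k$ are its components and $a_i$ is a hyperplane in $\calA_{X_i}$, chosen once and for all.
\end{notation}

\begin{proposition}\label{criterion}
Let $x \in X^\circ$, and consider the linear map
\[ j_x: \Theta \to X \times \C^k, \qquad \theta \mapsto \big( \theta(x), \, u_{a_1}(\theta)(x), \dots, u_{a_k}(\theta)(x) \big). \]
\begin{enumerate}
\item $j_x$ is surjective.
\item $\theta|_{C_x}$ is a closed immersion if and only if $j_x(\theta) \in X^\circ \times (\C^\times)^k$.
\end{enumerate}
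\end{proposition}
\begin{proof}
The derivative $d\theta_x$ commutes with $W_x$, so it preserves the image of $s-1$ for every reflection $s \in W_x$. That is, every root of $\calA_X$ is an eigenvector. Sorting $\calA_{X_i}$ by eigenvalue gives a splitting, so $d\theta_x$ acts on $X_i^\perp$ by a single scalar $\lambda_i$. Differentiating (\ref{divide}) for $a = a_i$, at $x$ and in the direction $r_{a_i}$, gives $\lambda_i = u_{a_i}(\theta)(x)$. Thus $j_x(\theta) = (\theta(x), \lambda_1, \dots, \lambda_k)$.

For (1), we first check that $W_x$ preserves each $X_i^\perp$. Let $s \in W_x$ be a reflection with fixed locus $a$, and let $b \in \calA_{X_i}$. Then $s r_b = r_b + c r_a$ for some $c \in \C$. If $a \in \calA_{X_i}$, this lies in $X_i^\perp$. Otherwise $c = 0$, because $s r_b$ is a multiple of the root of $s(b) \in \calA_X$ and so lies in a single summand of (\ref{components}). It follows that, for any scalars $\lambda_i$, the linear map acting by $0$ on $X$ and by $\lambda_i$ on $X_i^\perp$ commutes with $W_x$. Now apply Lemma \ref{interpolation} with $V = \ft$.

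For (2), recall that a map from a finite $\C$-scheme to $\ft$ is a closed immersion exactly when it is injective on points and on tangent spaces. The map $\theta$ is injective on $Wx$ exactly when $\theta(x) \in X$ has the same stabilizer as $x$, that is, when $\theta(x) \in X^\circ$. By equivariance, the tangent condition need only be tested at $x$. The space $T_x C_x$ is the common kernel of the differentials at $x$ of the invariant polynomials. By Lemma \ref{interpolation} with $V = \C$, these differentials are precisely the $W_x$-invariant linear forms, namely the $\langle \cdot, y \rangle$ with $y \in X$. So $T_x C_x = X^\perp$, and $d\theta_x$ is injective there exactly when no $\lambda_i$ vanishes.
\end{proof}

\begin{example}
Let $W = \{\pm 1\}$ act on $\A^1$. An element of $\Theta$ is an odd polynomial $\theta(z) = z u(z)$. For $x \neq 0$ it embeds $C_x = \{\pm x\}$ when $\theta(x) \neq 0$. It embeds $C_0 = \spec \C[z]/(z^2)$ when $u(0) \neq 0$.
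\end{example}

\section{The bundle of equivariant maps}

In this section we realize $\ft$ as an open substack of a vector bundle on $\calC$ (Proposition \ref{atlas}). We use this bundle to define the strata of $\calC$, and then to restate Proposition \ref{criterion} as a fact about the strata (Proposition \ref{torus}).

Let $p: C \to S$ be a cameral cover. By Chevalley's theorem $p_* \calO_C$ is locally free of rank $\#W$. In characteristic zero, invariants form a direct summand and commute with base change. Hence $(p_* \calO_C)^W = \calO_S$, and the sheaves $(p_* \calO_C \otimes \ft)^W$ define a locally free sheaf $\calE$ on $\calM$. An $S$-point of $|\calE|$ is a cameral cover $C \to S$ with an equivariant map $f: C \to \ft$. Call $f$ an \emph{embedding} if $(p, f): C \to S \times \ft$ is a closed immersion. By Nakayama's lemma this is an open condition on $S$ that can be tested on fibers. Evaluation at the marked point, $f \mapsto f \circ \sigma$, gives a map of locally free sheaves
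\[ \ev: \pi^* \calE \to \ft \otimes \calO_\calC . \]

\begin{proposition}\label{atlas}
The open substack of embeddings in $|\calE|$ is $\ft/W$, and $\ev$ identifies the open substack of embeddings in $|\pi^* \calE|$ with $\ft$. The resulting maps $\ft/W \to \calM$ and $\rho: \ft \to \calC$ are representable, smooth and surjective.
\end{proposition}
\begin{proof}
An equivariant map $f: C \to \ft$ induces $g: S = C/W \to \ft/W$. If $f$ is an embedding, then $C \to S \times_{\ft/W} \ft$ is a closed immersion between finite locally free $S$-schemes of equal degree, hence an isomorphism. Conversely, any $g$ arises in this way from $S \times_{\ft/W} \ft$ with its projection to $\ft$. This proves the first claim. The second follows because a section of $S \times_{\ft/W} \ft$ is a lift of $g$ to $\ft$. An open substack of a vector bundle is representable and smooth over the base. Surjectivity holds because, by definition, cameral covers admit embeddings locally.
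\end{proof}

Thus $\calM$ and $\calC$ are smooth Artin stacks. The atlas $\rho$ sends $x$ to $(C_x, x)$, and it is equivariant for the action $w(C, \sigma) = (C, w\sigma)$ of $W$ on $\calC$. The sheaf $\rho^* \pi^* \calE = q^* \big( (q_* \calO_\ft \otimes \ft)^W \big)$ is generated by $\Theta$. The section $\theta$ has value $\theta|_{C_x}$ at $x$, and $\ev$ sends this section to the function $\theta: \ft \to \ft$.

\begin{definition}
For $a \in \calA$, let $I_a \subset \calO_\calC$ be the image of $\alpha_a \circ \ev$. Let $\epsilon_a: \pi^* \calE \to I_a$ be the induced surjection, and let $D_a \subset \calC$ be the closed substack with ideal $I_a$. For a flat $X$, put
\[ D_X = \bigcap_{a \in \calA_X} D_a, \qquad \calC_X = D_X - \bigcup_{a \notin \calA_X} D_a . \]
\end{definition}

The ideal $\rho^* I_a$ is generated by the functions $\alpha_a \circ \theta$. By (\ref{divide}), and because $\Theta$ contains the identity, it equals $(\alpha_a)$. So $I_a$ is a line bundle, and in the frame $\alpha_a$ the map $\rho^* \epsilon_a$ is $\theta \mapsto u_a(\theta)$. Moreover, as schemes,
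\begin{equation}\label{preimages}
\rho^{-1}(D_a) = a, \qquad \rho^{-1}(D_X) = X, \qquad \rho^{-1}(\calC_X) = X^\circ .
\end{equation}
Since $\rho$ is a smooth surjection, $D_X$ is smooth of codimension $\codim X$, and the $\calC_X$ partition $\calC$.

\begin{proposition}\label{torus}
Let $L_i$ be the pullback of the line bundle $I_{a_i}$ to $\calC_X$. Let $P_X \subset |L_1 \oplus \dots \oplus L_k|$ be the open substack on which all $k$ coordinates are nonzero. Then there is an affine bundle over $P_X$ whose total space is $\spec \C$.
\end{proposition}
\begin{proof}
Over $\calC_X$ the map $\ev$ takes values in $X$, since $\alpha_a \circ \ev$ vanishes on $D_a$. So we have a map of locally free sheaves
\[ j = (\ev, \epsilon_{a_1}, \dots, \epsilon_{a_k}): \ \pi^* \calE|_{\calC_X} \longrightarrow (X \otimes \calO_{\calC_X}) \oplus L_1 \oplus \dots \oplus L_k . \]
Every $\C$-point of $\calC_X$ is $\rho(x)$ for some $x \in X^\circ$. Every vector in the fiber of $\pi^*\calE$ there is $\theta|_{C_x}$ for some $\theta \in \Theta$, and $j$ sends it to $j_x(\theta)$.

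By Proposition \ref{criterion}(1), $j$ is surjective. On total spaces it is therefore a torsor under the vector bundle $\ker j$. By Proposition \ref{criterion}(2), the open substack $j^{-1}(X^\circ \times P_X)$ has the same $\C$-points as the open substack of embeddings, so the two are equal. By Proposition \ref{atlas} and (\ref{preimages}), $\ev$ identifies the latter with $X^\circ$. Thus $j$ restricts to an affine bundle
\[ X^\circ \longrightarrow X^\circ \times P_X \]
whose first component is the identity. Restrict this bundle to $\{x\} \times P_X$ for any $x \in X^\circ$.
\end{proof}

\section{Characteristic classes}

In this section we compute the cohomology of $\calC$ with coefficients in an arbitrary ring $\kappa$ (Theorem \ref{thmC}), and then take invariants (Theorem \ref{thmM}). We abbreviate $H^*(-, \kappa)$ to $H^*(-)$. We need the following standard facts about smooth stacks.
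\begin{enumerate}[(a)]
\item Pullback along an affine bundle is an isomorphism on cohomology.
\item A smooth closed substack $\calZ \subset \calY$ of pure codimension $r$ has a class $[\calZ] \in H^{2r}(\calY, \Z)$, compatible with restriction to open substacks. The class of a divisor is $c_1 \calO(\calZ)$, and the class of a transverse intersection is the product of the classes.
\item For such $\calZ$ there is a long exact Gysin sequence
\[ \cdots \to H^{n-2r}(\calZ) \to H^n(\calY) \to H^n(\calY - \calZ) \to H^{n-2r+1}(\calZ) \to \cdots \]
in which the map to $H^n(\calY)$ sends $\gamma|_\calZ$ to $[\calZ] \gamma$ for any $\gamma \in H^{n-2r}(\calY)$.
\end{enumerate}
These follow, as for manifolds, from homotopy invariance and the Thom isomorphism, both of which are statements about sheaves that can be checked on an atlas.

\begin{notation}
Put $\xi_a = [D_a] = -c_1(I_a) \in H^2(\calC, \Z)$. We use the same symbol for its pullbacks and for its image with coefficients in $\kappa$.
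\end{notation}

\begin{lemma}\label{stratum}
The monomials in $\xi_{a_1}, \dots, \xi_{a_k}$ form a $\kappa$-basis of $H^*(\calC_X)$.
\end{lemma}
\begin{proof}
Let $P_0 = \calC_X$, and let $P_i$ be the complement of the zero section in the pullback of $|L_i|$ to $P_{i-1}$. Then $P_k = P_X$. We show by descending induction on $i$ that the monomials in $\xi_{a_{i+1}}, \dots, \xi_{a_k}$ form a basis of $H^*(P_i)$. For $i = k$ this says that $H^*(P_X) = \kappa$, which follows from Proposition \ref{torus} and (a).

If the claim holds for some $i \geq 1$, then $H^*(P_{i-1}) \to H^*(P_i)$ is surjective. So the Gysin sequence of the zero section breaks into short exact sequences
\[ 0 \to H^{n-2}(P_{i-1}) \xrightarrow{\ -\xi_{a_i}\ } H^n(P_{i-1}) \to H^n(P_i) \to 0 . \]
The claim for $i - 1$ follows by induction on $n$.
\end{proof}

\begin{theorem}\label{thmC}
There is a $W$-equivariant isomorphism of graded rings $\phi: \kappa[L^\mu(\calA)] \to H^*(\calC, \kappa)$ with $\phi(X, \mu) = [D_X] \, \xi_a^{\mu - \codim X}$ for any $a \in \calA_X$.
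\end{theorem}
\begin{proof}
If $B$ is a basis of $\calA_X$, then (\ref{preimages}) shows that the divisors $D_b$, $b \in B$, meet transversely in $D_X$. So $\prod_{b \in B} \xi_b = [D_X]$, whichever basis we take. Lemma \ref{exchange}, applied to the multiplicative monoid of $H^{\mathrm{even}}(\calC, \Z)$, now gives the graded ring map $\phi$. It is equivariant because $w$ carries $D_X$ to $D_{wX}$. A union of bases of the $\calA_{X_i}$ is a basis of $\calA_X$, so
\begin{equation}\label{basis}
\phi(e_{X,m}) = [D_X] \, \xi_{a_1}^{m_1} \cdots \xi_{a_k}^{m_k} .
\end{equation}
The $e_{X,m}$ span $\kappa[L^\mu(\calA)]$ by Lemma \ref{normalForm}. It therefore suffices to show that the classes (\ref{basis}), indexed by all pairs $(X, m)$, form a basis of $H^*(\calC)$.

List the flats in order of nondecreasing codimension. Let $\calU_l$ be the union of the strata $\calC_X$ for the first $l$ flats. It is open, being the complement of the union of the remaining $D_X$. We claim that the classes (\ref{basis}) belonging to the first $l$ flats restrict to a basis of $H^*(\calU_l)$. This is trivial for $\calU_0 = \emptyset$.

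Assume the claim for $l-1$, and let $X$ be the $l$th flat. Then $\calC_X = D_X \cap \calU_l$ is closed in $\calU_l$, with complement $\calU_{l-1}$. Our basis of $H^*(\calU_{l-1})$ consists of classes defined on all of $\calC$, so the Gysin sequence is short exact:
\[ 0 \to H^{* - 2\codim X}(\calC_X) \to H^*(\calU_l) \to H^*(\calU_{l-1}) \to 0 . \]
By (c), the left-hand map sends the basis of Lemma \ref{stratum} to the classes (\ref{basis}) belonging to $X$. This proves the claim for $l$, and the last $\calU_l$ is $\calC$.
\end{proof}

\begin{theorem}\label{thmM}
For any ring $\kappa$ in which $\#W$ is invertible, there is an isomorphism of graded rings $H^*(\calM, \kappa) \cong \kappa[L^\mu(\calA)]^W$.
\end{theorem}
\begin{proof}
The nerve of $\ft \to \calC$ is the pullback along $\pi$ of the nerve of $\ft/W \to \calM$. In each simplicial degree the map between them is a cameral cover, so it is finite and each fiber is a single $W$-orbit. Hence the constant sheaf $\underline{\kappa}$ has no higher direct images under $\pi$, and each stalk of $\pi_* \underline{\kappa}$ consists of the functions on one orbit. In particular $(\pi_* \underline{\kappa})^W = \underline{\kappa}$. The invariants are split off by the idempotent $\frac{1}{\#W} \sum_w w$, so taking them commutes with cohomology. The ring map $\pi^*$ therefore identifies $H^*(\calM, \kappa)$ with
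\[ H^*(\calM, \pi_* \underline{\kappa})^W = H^*(\calC, \kappa)^W . \]
Now apply Theorem \ref{thmC}.
\end{proof}

\begin{remark}
The proof also gives a presentation. Let $A$ be the polynomial ring over $\Z$ on symbols $\xi_a$, $a \in \calA$, modulo the relations $\prod_{b \in B} \xi_b = \prod_{b \in B'} \xi_b$ for bases $B$, $B'$ of the same $\calA_X$. By Lemma \ref{exchange}, the isomorphism $\phi$ factors through a surjection $\Z[L^\mu(\calA)] \to A$. Hence $A \cong H^*(\calC, \Z)$. The same binomials, together with some monomials, define the graded M\"{o}bius algebra of the matroid of $\calA$ \cite[Proposition 3.1]{LMMP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{behrend} K. Behrend, \emph{Cohomology of stacks}, in Intersection Theory and Moduli, ICTP Lect. Notes XIX, 2004, 249--294.

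\bibitem{chevalley} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem{deligne} P. Deligne, \emph{Th\'{e}orie de Hodge III}, Publ. Math. IH\'{E}S \textbf{44} (1974), 5--77.

\bibitem{dewey} E. Dewey, \emph{Characteristic classes of cameral covers}, arXiv:1511.07410.

\bibitem{donagi} R. Donagi, \emph{Spectral covers}, in Current Topics in Complex Algebraic Geometry, MSRI Publ. 28, 1995, 65--86.

\bibitem{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups \textbf{7} (2002), 109--153; arXiv:math/0005132.

\bibitem{LMMP} A. LaClair, M. Mastroeni, J. McCullough and I. Peeva, \emph{Koszul graded M\"{o}bius algebras and strongly chordal graphs}, arXiv:2412.18499.

\bibitem{LT} G. I. Lehrer and D. E. Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press, 2009.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

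\bibitem{steinberg} R. Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. \textbf{112} (1964), 392--400.

\end{thebibliography}

\end{document}
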